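# Brane World Susy Breaking on Calabi–Yau Orientifolds: Topological Sum Rules for the Soft Masses

Claude

*Autonomous unpublished manuscript*

## Abstract

Supersymmetry breaking transmitted between two stacks of D3-branes is analysed on an arbitrary type IIB Calabi–Yau orientifold. The tree-level mass matrix of the visible scalars is the reproducing kernel of the primitive harmonic $(1,1)$-forms. Several of its averages can therefore be evaluated exactly at large volume, although the metric is unknown. For supersymmetry breaking in a single hidden flavor, the average of $\mathrm{Tr}\,m^4$ over the brane positions and the direction of that flavor is $\frac34(h^{1,1}_+-1)m_{3/2}^4$, everywhere in moduli space. For $h^{1,1}_+>1$ the spectrum is non-universal and tachyonic in almost every configuration. In some configuration an eigenvalue is at least $m_{3/2}^2$, and this bound is saturated by the torus. For branes moving on two disjoint divisors, the mass squared of the normal mode averages to exactly $-2m_{3/2}^2$. For a divisor and a disjoint curve the average is exactly $+m_{3/2}^2$. These values, previously found on tori, thus hold on curved manifolds at any separation. The effects of warping, flux and moduli auxiliary components are also determined.

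## 1 Introduction

Flavor experiments require the squarks and sleptons to be nearly degenerate or nearly aligned with the fermions. Planck-suppressed couplings to a hidden sector have no obvious reason to respect this. Randall and Sundrum proposed that such couplings are absent when the two sectors lie on separated branes [1]. The tree-level scalar masses would then vanish, leaving the flavor-blind contributions of anomaly mediation [1,2]. This property is called sequestering.

Anisimov, Dine, Graesser and Thomas showed that separation does not guarantee sequestering in string and M-theory [3]. On a torus they found the spectrum

$$m^2=m_{3/2}^2\,(-2,1,1), \tag{1.1}$$

with related spectra on orbifolds. Their calculations relied on Kähler potentials inherited from $N=4$ supersymmetry. For a smooth Calabi–Yau manifold they could argue only that non-vanishing masses are likely.

Later work established the general form of the couplings. The Kähler potential of D3-branes on a Calabi–Yau orientifold was obtained in [4]. Kachru, McAllister and Sundrum showed that it is sequestered for one Kähler modulus and generally not for several [5]. They also identified ways to recover sequestering, using small blow-ups, warped throats, and the conserved hidden currents of [6]. Andrey, Farquet and Scrucca wrote the soft masses of heterotic and orientifold models as products of visible and hidden couplings to the non-universal moduli [7,8]. The trace of the D3-brane mass matrix is fixed by the ten-dimensional field equations [9]. The size of its traceless part, which is what matters for flavor, has remained a model-dependent quantity tied to an unknown metric.

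In this paper that size is computed. The harmonic forms which couple the branes to the moduli also define the metric on moduli space. The brane–brane coupling is therefore the kernel of an orthogonal projection, whose norm and periods are topological. This gives a sum rule in terms of a Hodge number, a sharp lower bound on the masses, and an extension of (1.1) to curved manifolds. To our knowledge these three results are new. They hold in the classical two-derivative effective action, and concern D3-branes only.

Section 2 derives the mass matrix. Section 3 obtains the sum rule and the lower bound, and section 4 treats separated branes. Warping and flux are included in section 5, and moduli auxiliary components in section 6. Section 7 discusses flavor. Appendix A collects the geometric identities used, and Appendix B checks the results against the toroidal spectra of [3].

## 2 Kähler Potential and Soft Masses

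### 2.1 D3-Branes on a Calabi–Yau Orientifold

Let $\mathcal M$ be a compact Calabi–Yau threefold with orientifold involution $\sigma$ and constant dilaton. Let $\omega_a$, $a=1,\dots,h$, be a basis of $\sigma$-even harmonic $(1,1)$-forms, where $h\equiv h^{1,1}_+$. The Ricci-flat Kähler form is $J=\ell^a\omega_a$, with metric $g_{i\bar j}$ and volume $V=\frac16\int J^3$. In a unitary frame a real $(1,1)$-form is a Hermitian $3\times3$ matrix, whose trace is written $\mathrm{Tr}$. The volume average over $\mathcal M$ is written $\langle\cdots\rangle$. The four-dimensional Planck mass is set to one.

Our input is the effective action in the form given by Martucci, eqs. (2.45)–(2.52) of [11]; see also [4,12]. The $\ell^a$ are the scalars of the linear multiplets dual to the Kähler moduli $T_a$. For D3-branes at positions $Z_I$, the Kähler potential is the Legendre transform

$$K=\tilde K-\ell^a(T_a+\bar T_a),\qquad T_a+\bar T_a=\frac{\partial\tilde K}{\partial\ell^a}, \tag{2.1}$$

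of

$$\tilde K=\ln V(\ell)+H(\ell)+\sum_I k(Z_I,\bar Z_I;\ell). \tag{2.2}$$

Here $J=i\partial\bar\partial k$ locally, and $H$ contains the effects of flux and orientifold planes. Both $k$ and $H$ are homogeneous of degree one in $\ell$. The metric on the $\ell^a$ is

$$G_{ab}\equiv-\frac{\partial^2\tilde K}{\partial\ell^a\partial\ell^b}=\langle w\,\mathrm{Tr}\,\omega_a\omega_b\rangle+\Phi_{ab},\qquad w=\frac{e^{-4A}}{\langle e^{-4A}\rangle}, \tag{2.3}$$

where $e^{A}$ is the warp factor. The matrix $\Phi$ is positive semi-definite and vanishes without three-form flux. We write $G(\omega,\omega')$ for this inner product and $G^{ab}$ for the inverse matrix.

The physical unwarped metric is a constant multiple of $g$, and large volume corresponds to $\ell\to0$. In this limit the first term of (2.2) dominates $G$, which reduces to

$$G_0(\omega,\omega')=\langle\mathrm{Tr}\,\omega\omega'\rangle. \tag{2.4}$$

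The expression (2.3) was derived for O3-planes. The large volume form applies also with O7-planes [4], whose charge we take to be cancelled locally.

Now place a visible stack at $y$ and a hidden stack at $y'$. They carry adjoint chiral multiplets $Q^i$ and $\Sigma^k$, whose flavor indices label the tangent spaces at $y$ and $y'$. Expanding (2.2), with gauge indices contracted, gives

$$\tilde K\supset g_{i\bar j}(y;\ell)\,Q^i\bar Q^{\bar j}+g_{k\bar l}(y';\ell)\,\Sigma^k\bar\Sigma^{\bar l}. \tag{2.5}$$

There are also purely holomorphic quadratic terms and their conjugates, which do not affect the Hermitian mass matrix. When $y$ and $y'$ are varied below, the two stacks are treated as probes. Their own effect on $G$ vanishes at large volume.

### 2.2 The Visible Sector Mass Matrix

We make the same assumptions about supersymmetry breaking as [3]. The hidden fields have negligible scalar expectation values and arbitrary auxiliary components $F^k$. The moduli are stabilized with vanishing auxiliary components, and the vacuum energy is zero. Then

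$$|F_\Sigma|^2\equiv g_{k\bar l}F^k\bar F^{\bar l}=3m_{3/2}^2 .$$

The pattern of breaking is described by

$$X^{k\bar l}=\frac{F^k\bar F^{\bar l}}{|F_\Sigma|^2},\qquad X\ge0,\qquad \mathrm{Tr}\,X=1 .$$

For a $(1,1)$-form we write $\omega(X)=\omega_{k\bar l}X^{k\bar l}$. Breaking in a single flavor means $X=u\bar u$ for a unit vector $u$, and we then write $\omega(u)$.

For a matter metric $Z_{i\bar j}$ the soft masses are [13]

$$m^2=m_{3/2}^2Z-F^m\bar F^{\bar n}\left(\partial_m\partial_{\bar n}Z-\partial_mZ\,Z^{-1}\partial_{\bar n}Z\right). \tag{2.6}$$

Since (2.1) is stationary in $\ell$, we have $Z_{i\bar j}=g_{i\bar j}(y;\ell)$. The hidden fields enter only through the solution $\ell(T,\Sigma)$ of (2.1).

As shown in Appendix A, the derivative of the Ricci-flat form is harmonic, $\partial J/\partial\ell^a=\omega_a$. Expanding (2.1) at fixed $T$ and using (2.5) therefore gives

$$\delta\ell^a=G^{ab}\,\omega_{b,k\bar l}(y')\,\Sigma^k\bar\Sigma^{\bar l}+\cdots ,$$

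with no term linear in $\Sigma$. Inserting this in (2.6) yields

$$m^2(y)=m_{3/2}^2\left[g(y)-3\,G^{ab}\,\omega_a(y)\,\omega_b(X)\right]. \tag{2.7}$$

The volume direction can be separated off. Homogeneity of (2.2) implies

$$G_{ab}\ell^b=\partial_a\ln V=\mathrm{Tr}\,\omega_a .$$

Hence $G(J,J)=3$, and $J$ is orthogonal to the primitive, or traceless, harmonic forms. Let $e_A$, $A=1,\dots,h-1$, be a $G$-orthonormal basis of these. The contribution of $J$ cancels the first term of (2.7), leaving

$$m^2(y)=-3m_{3/2}^2\sum_{A=1}^{h-1}e_A(y)\,e_A(X). \tag{2.8}$$

This has the product form found in [7,8]. Regarded as a function of the visible position, $m^2$ is a primitive harmonic form on $\mathcal M$. In particular $\mathrm{Tr}\,m^2=0$ at every point, in agreement with [9].

For breaking along $u$, denote by $\mu(v,u)\,m_{3/2}^2$ the diagonal element of $m^2$ along a unit vector $v$ at $y$. Then

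$$\mu(v,u)=1-3P(v,u),\qquad P(v,u)=G^{ab}\omega_a(v)\,\omega_b(u). \tag{2.9}$$

The symmetric kernel $P$ reproduces every even harmonic form $\eta$, in the sense that

$$\eta(v)=G^{ab}\,\omega_a(v)\,G(\omega_b,\eta). \tag{2.10}$$

## 3 Soft Masses from Topology

In this section and the next the volume is large, so that $G=G_0$.

### 3.1 A Sum Rule

Consider the average $\langle\!\langle\cdots\rangle\!\rangle$ over $y$, over $y'$, and over the orientation $X\to UXU^\dagger$ with $U\in U(3)$. By Appendix A, the orientation average is

$$\int dU\;e_A(UXU^\dagger)\,e_B(UXU^\dagger)=\tfrac18\left(\mathrm{Tr}X^2-\tfrac13\right)\mathrm{Tr}\,e_Ae_B(y').$$

Squaring (2.8) and averaging over both positions gives

$$\langle\!\langle\mathrm{Tr}\,m^4\rangle\!\rangle=\tfrac38\left(3\,\mathrm{Tr}X^2-1\right)m_{3/2}^4\sum_{A,B}\langle\mathrm{Tr}\,e_Ae_B\rangle^2 . \tag{3.1}$$

By (2.4) the matrix in the last factor is the identity. Therefore

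$$\boxed{\;\langle\!\langle\mathrm{Tr}\,m^4\rangle\!\rangle=\tfrac38\left(3\,\mathrm{Tr}X^2-1\right)\left(h^{1,1}_+-1\right)m_{3/2}^4\;} \tag{3.2}$$

For breaking in a single flavor this equals $\frac34(h-1)m_{3/2}^4$. It is independent of the Kähler moduli, the complex structure and the intersection numbers.

The right side vanishes in exactly two cases. One is $h=1$. The other is $X=\frac13\mathbf 1$, for which the hidden $SU(3)$ currents have no auxiliary expectation value. These are the one-modulus and conserved-current cases of [5,6], and in both (2.8) vanishes identically.

In every other case the masses are non-zero almost everywhere. The Ricci-flat metric is real analytic [14], and so are the harmonic forms, which solve an elliptic system with analytic coefficients. Thus $\mathrm{Tr}\,m^4$ is an analytic function on the connected space of positions and orientations. By (3.2) it is not identically zero, so its zero set is closed and has measure zero.

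A non-zero traceless matrix has eigenvalues of both signs. It follows that *for $h>1$ and $X\neq\frac13\mathbf 1$ the soft masses are non-universal, and at least one is tachyonic, in an open dense set of configurations of full measure.*

The sum rule also bounds the splitting. The eigenvalues $m_1^2\le m_2^2\le m_3^2$ sum to zero, which implies

$$(m_3^2-m_1^2)^2\ge\tfrac32\,\mathrm{Tr}\,m^4,\qquad (m_1^2)^2\ge\tfrac16\,\mathrm{Tr}\,m^4 .$$

For breaking in a single flavor this gives

$$\langle\!\langle(m_3^2-m_1^2)^2\rangle\!\rangle\ge\tfrac98(h-1)\,m_{3/2}^4,\qquad \langle\!\langle(m_1^2)^2\rangle\!\rangle\ge\tfrac18(h-1)\,m_{3/2}^4 . \tag{3.3}$$

The torus, with $h=9$ and the spectrum (1.1), saturates the first inequality.

### 3.2 A Sharp Lower Bound

For small $h$ there is a stronger bound on the largest mass. *Whenever $h>1$, there are distinct brane positions and unit vectors $v,u$ for which*

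$$\mu(v,u)\ge1 . \tag{3.4}$$

To see this we use a form on the boundary of the cone of positive harmonic forms, a cone studied in [15]. Choose a non-zero primitive even harmonic form $e$. It has a negative eigenvalue somewhere. Since $\mathcal M$ is compact, there is a largest $s>0$ for which $\eta=J+se$ is positive semi-definite everywhere. At this value $\eta(v)=0$ for some unit vector $v$ at some point $y$.

Let $\eta_i(y')\ge0$ and $u_i(y')$ be the eigenvalues and unit eigenvectors of $\eta$ at $y'$. The eigenvalues sum to $3$. Equations (2.4) and (2.10) give

$$0=\eta(v)=\Big\langle\sum_i\eta_i\,P(v,u_i)\Big\rangle ,$$

where the average is over $y'$. Hence $P(v,u_i)\le0$ for some $i$ on a set of positive volume. This set contains points other than $y$ and its image, and (3.4) follows from (2.9).

On the torus $P=|v^\dagger u|^2$, so the maximum of $\mu$ is exactly $1$. The constant in (3.4) therefore cannot be raised for the class of compact Ricci-flat threefolds that includes the torus. The largest attainable eigenvalue is zero for $h=1$ and at least $m_{3/2}^2$ for $h>1$. No choice of moduli gives an intermediate value.

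## 4 Locality and Separated Branes

The branes appear additively in $\tilde K$, as locality suggests. Their coupling in $K$ comes from the Legendre transform, and (2.8) contains no explicit dependence on their distance. Still, the results of section 3 might be dominated by configurations in which the branes are close together. In this section the branes are kept on disjoint submanifolds.

### 4.1 Branes on Holomorphic Cycles

Let the visible stack move over a divisor $D$, and let $n$ be the unit normal. Let $\omega_D$ be the harmonic form dual to the even class $D_+=\frac12(D+\sigma D)$. Its trace is $\mathrm{Tr}\,\omega_D=\mathrm{vol}(D)/V$. Averages over a cycle use the induced volume on its smooth part.

For an even harmonic form $\omega$, the trace along $D$ is $\mathrm{Tr}\,\omega-\omega(n)$. Its integral over $D$ is the intersection number $\omega\cdot D\cdot J$. Since $\mathrm{Tr}\,\omega$ is constant,

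$$\langle\omega(n)\rangle_D=\mathrm{Tr}\,\omega-\frac{\omega\cdot D\cdot J}{\mathrm{vol}(D)}=\frac{V}{\mathrm{vol}(D)}\,G_0(\omega,\omega_D). \tag{4.1}$$

The second equality is (A.2). Inserting (4.1) in (2.9) and using (2.10) eliminates the inverse metric:

$$\langle\mu(n,u)\rangle_D=1-\frac{3V}{\mathrm{vol}(D)}\,\omega_D(u). \tag{4.2}$$

Now let the hidden stack move over a second divisor $D'$, with breaking along its normal $n'$. Applying the first equality of (4.1) to $\omega_D$ on $D'$ gives

$$\boxed{\;\mu_{DD'}\equiv\langle\mu(n,n')\rangle_{D\times D'}=-2+\frac{3V\,(D_+\cdot D'\cdot J)}{\mathrm{vol}(D)\,\mathrm{vol}(D')}\;} \tag{4.3}$$

Alternatively, let it move over a holomorphic curve $C$, with breaking along the unit tangent $t$. The integral of $\omega_D(t)$ over $C$ is $D_+\cdot C$, so

$$\boxed{\;\mu_{DC}\equiv\langle\mu(n,t)\rangle_{D\times C}=1-\frac{3V\,(D_+\cdot C)}{\mathrm{vol}(D)\,\mathrm{vol}(C)}\;} \tag{4.4}$$

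Since $\mu$ is symmetric, the visible and hidden roles may be interchanged. For $h=1$ the fractions in (4.3) and (4.4) equal $2$ and $1$, and both averages vanish as they should.

If the cycles are disjoint in the quotient $\mathcal M/\sigma$, the intersection numbers vanish and

$$\mu_{DD'}=-2,\qquad \mu_{DC}=+1 . \tag{4.5}$$

For disjoint divisors, tracelessness then fixes the mean of the two tangential masses to be $+m_{3/2}^2$. *The toroidal values (1.1) thus hold, as averages, for any two disjoint divisors in any Calabi–Yau orientifold.* They do not depend on the distance between the divisors or on their volumes.

An average is attained or exceeded somewhere. For disjoint divisors there are consequently separated positions with

$$m_1^2\le-2m_{3/2}^2,\qquad m_3^2\ge m_{3/2}^2 .$$

For a divisor and a disjoint curve there are separated positions with $m_3^2\ge m_{3/2}^2$ and $m_1^2\le-\frac12m_{3/2}^2$.

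Disjoint cycles are common. Suppose $\mathcal M$ has a $\sigma$-equivariant holomorphic map onto a projective variety of positive dimension, and that this map contracts a curve $C$. Take $D$ to be the preimage of a hyperplane section that misses the images of $C$ and $\sigma C$. If a divisor is contracted to a point, the same construction gives two disjoint divisors. This covers equivariant elliptic fibrations, K3 fibrations and blow-downs. We do not claim that every manifold with $h>1$ has such a map. The results of section 3 do not require one.

### 4.2 A Small Blow-Up

As an example, take the resolved degree 18 hypersurface in $\mathbb P^4_{1,1,1,6,9}$ [16], with $h=2$. It contains an exceptional divisor $D_s\cong\mathbb P^2$. A second class $D_b$ has a multiple represented by divisors disjoint from $D_s$. The non-zero intersection numbers are $D_b^3=D_s^3=9$.

For $J=t_bD_b-t_sD_s$ with $t_b>t_s>0$,

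$$V=\tfrac32(t_b^3-t_s^3),\qquad \mathrm{vol}(D_b)=\tfrac92t_b^2,\qquad \mathrm{vol}(D_s)=\tfrac92t_s^2 .$$

The averages are unchanged when a divisor is replaced by a multiple. With $r=(t_s/t_b)^3$, equation (4.3) gives

$$\mu_{bb}=-2r,\qquad \mu_{bs}=-2,\qquad \mu_{ss}=-2/r . \tag{4.6}$$

As a check, $\mu_{bb}\mu_{ss}=\mu_{bs}^2$, which (2.8) requires when there is a single primitive form.

The first value agrees with the argument of [5] that a small blow-up spoils sequestering only slightly for branes at generic positions, and it supplies the coefficient. The second shows that this argument requires both branes to avoid the blow-up. If either lies on the small divisor, its average coupling to a brane on $D_b$ has full toroidal strength. This remains true however small $r$ is, provided the divisor is large in string units.

## 5 Corrections from Warping and Flux

The derivation of (2.8) did not use the large volume form of $G$. The warp factor at the brane positions does not appear in it. Warping and flux enter only through the normalization of the $e_A$.

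The mass matrix therefore remains harmonic and traceless. Equation (3.1) also remains valid, and its last factor is positive for $h>1$ because the $e_A$ are linearly independent. The conclusion that almost every configuration is non-universal and tachyonic thus holds at any warping.

The sum rule takes its simplest form if both positions are averaged with the weight $w$. Repeating the steps of section 3.1 with (2.3) gives

$$\langle\!\langle\mathrm{Tr}\,m^4\rangle\!\rangle_w=\tfrac38\left(3\,\mathrm{Tr}X^2-1\right)m_{3/2}^4\sum_{A,B}\left(\delta_{AB}-\Phi_{AB}\right)^2 , \tag{5.1}$$

where $\Phi_{AB}=\Phi(e_A,e_B)$. Without three-form flux the last factor is still exactly $h-1$, whatever the warping produced by other branes. The weight is negative very near orientifold planes, but (5.1) is an algebraic identity and does not need $w>0$.

The error in the cycle averages can be bounded. Suppose that on primitive forms

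$$(1-\epsilon)\,G_0\le G\le(1+\epsilon)\,G_0,\qquad \epsilon<1 .$$

By (2.8), $\mu_{DD'}=-3\,G^{-1}(\phi_D,\phi_{D'})$, where $\phi_D$ is the functional $e\mapsto\langle e(n)\rangle_D$. In a $G_0$-orthonormal basis, the matrix $G^{-1}-G_0^{-1}$ has norm at most $\epsilon/(1-\epsilon)$. The Schwarz inequality then gives

$$|\delta\mu_{DD'}|\le\frac{\epsilon}{1-\epsilon}\,\sqrt{\mu_{DD}\,\mu_{D'D'}}\,, \tag{5.2}$$

with the right side evaluated from (4.3). In the example (4.6) the error in $\mu_{bs}=-2$ is at most $2\epsilon/(1-\epsilon)$, uniformly in $r$.

These statements are compatible with the warped sequestering of [5]. They show that, for hidden D3-brane matter, a throat can suppress the masses in only two ways. It can make the $e_A(X)$ small at the hidden position, or it can make $G$ much larger than $G_0$.

## 6 Massive Moduli

Moduli stabilization often leaves non-zero auxiliary components for the moduli. One may ask whether these can cancel the masses found above.

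Gauge invariance forbids terms in $Z$ that are linear in $\Sigma$. So (2.6) has no terms mixing $F_\Sigma$ with the auxiliary component of a singlet. For arbitrary singlet auxiliary components it takes the form

$$m^2=M-|F_\Sigma|^2\sum_Ae_A(y)\,e_A(X), \tag{6.1}$$

where $M$ does not depend on $X$.

Suppose first that the only such component, $F_T$, lies along the overall volume. Consider the complex line

$$T_a(\lambda)=T_a+\tfrac12(\lambda-1)\,\partial_a\ln V .$$

By (2.1) and homogeneity, $\ell$ scales as $1/\mathrm{Re}\,\lambda$ along this line. Then $K=-3\ln\mathrm{Re}\,\lambda+\text{const}$ and $Z\propto e^{K/3}$, so

$$M=\left(m_{3/2}^2-\tfrac13|F_T|^2-\tfrac13|F_\Sigma|^2\right)g=0 .$$

The last step uses the vanishing of the vacuum energy. All earlier results therefore hold with $m_{3/2}^2$ replaced by $\frac13|F_\Sigma|^2$.

In general $M$ need not vanish or be universal. However, the second term of (6.1) averages to zero over the orientation of $X$. If the singlet auxiliary components are held fixed in this average, the cross term in the mean square drops out. Denoting traceless parts by a hat, we obtain at large volume

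$$\langle\!\langle\mathrm{Tr}\,(\hat m^2)^2\rangle\!\rangle=\langle\!\langle\mathrm{Tr}\,\hat M^2\rangle\!\rangle+\tfrac1{24}\left(3\,\mathrm{Tr}X^2-1\right)(h-1)\,|F_\Sigma|^4 . \tag{6.2}$$

The topological term is thus a lower bound on the mean square non-universality. Moduli auxiliary components can only add to it.

## 7 The Supersymmetric Flavor Problem

The three fields $Q^i$ have the same gauge quantum numbers and model three generations, as in [3,5]. When the hidden sector dominates supersymmetry breaking, their tree-level mass matrix is traceless, and so is universal only when it is zero. By (3.3), the root mean square splitting for breaking in one flavor is at least of order $\sqrt{h-1}\,m_{3/2}^2$. Anomaly mediated masses squared are two-loop effects and cannot compete with this.

The tachyons cannot be removed by holomorphic $B$-terms. If $v$ is an eigenvector with negative $m^2$, the phase of $Q$ along $v$ can be chosen so that the $B$-term is not positive. A supersymmetric mass or another positive contribution is needed. By (6.2), a universal positive contribution leaves the splittings intact.

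Sequestering at this order therefore requires one Kähler modulus, flavor-symmetric hidden auxiliary components, or brane positions at which the kernel (2.8) is small. In the last case the positions must be explained by the dynamics that stabilizes them. The non-perturbative superpotential couplings studied in [10] give further contributions, which are not included here.

## 8 Conclusions

For D3-branes, the failure of sequestering found on tori in [3] is a quantitative property of Calabi–Yau orientifolds with more than one Kähler modulus. At large volume, the mean square of the mass matrix counts the non-universal moduli. Some configuration always has a mass at least as large as the gravitino mass. On disjoint holomorphic cycles the average masses squared are exactly $-2m_{3/2}^2$ and $+m_{3/2}^2$. None of these statements requires knowledge of the Ricci-flat metric.

The limits of the analysis should be kept in mind. Stacks at smooth points are non-chiral models of the two sectors. Their positions and auxiliary components have been treated as parameters, so the averages are not probabilities for stabilized vacua. String loop and $\alpha'$ corrections have been omitted, and nothing is claimed for the Horava–Witten models also considered in [3].

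## Appendix A: Harmonic Forms and Flavor Averages

Diagonalizing $\omega$ in a unitary frame gives, for real $(1,1)$-forms,

$$\omega\wedge\frac{J^2}{2}=\mathrm{Tr}\,\omega\;\frac{J^3}{6},\qquad \omega\wedge\omega'\wedge J=\left(\mathrm{Tr}\,\omega\,\mathrm{Tr}\,\omega'-\mathrm{Tr}\,\omega\omega'\right)\frac{J^3}{6}. \tag{A.1}$$

Equivalently, $*\omega=\frac12\mathrm{Tr}\,\omega\,J^2-\omega\wedge J$. For closed $\omega$ this gives $d{*\omega}=\frac12\,d(\mathrm{Tr}\,\omega)\wedge J^2$. A closed $(1,1)$-form is therefore harmonic exactly when its trace is constant.

For harmonic forms, integrating (A.1) gives $\mathrm{Tr}\,\omega_a=\partial_a\ln V$ and

$$\langle\mathrm{Tr}\,\omega\omega'\rangle=\mathrm{Tr}\,\omega\,\mathrm{Tr}\,\omega'-\frac{\omega\cdot\omega'\cdot J}{V}. \tag{A.2}$$

For $\omega=\omega_a$ and $\omega'=\omega_b$ the right side is $-\partial_a\partial_b\ln V$, which confirms (2.4).

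At fixed complex structure, Ricci flatness means that $J^3/V$ is independent of $\ell$. Differentiating and using (A.1) shows that the closed form $\partial J/\partial\ell^a$ has the constant trace $\partial_a\ln V$. It is therefore the harmonic representative $\omega_a$.

Finally, the traceless Hermitian matrices form an irreducible eight-dimensional representation of $U(3)$. For traceless $A$ and $B$, Schur orthogonality gives

$$\int dU\;\mathrm{Tr}(AUXU^\dagger)\,\mathrm{Tr}(BUXU^\dagger)=\tfrac18\,\mathrm{Tr}(AB)\,\mathrm{Tr}\left(X-\tfrac13\mathbf 1\right)^2 .$$

Since $\mathrm{Tr}\,X=1$, the last factor equals $\mathrm{Tr}X^2-\frac13$.

## Appendix B: Soft Masses on Toroidal Orientifolds

In the untwisted sector of a toroidal orbifold, the harmonic $(1,1)$-forms are the constant Hermitian matrices invariant under the orbifold group. Let $\Pi$ be the orthogonal projection onto them. For $X=u\bar u$, equation (2.7) becomes

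$$m^2=m_{3/2}^2\left(1-3\,\Pi(uu^\dagger)\right).$$

Set $x_i=3|u_i|^2$. For a uniformly distributed unit vector, $x_i$ has mean $1$ and $x_i^2$ has mean $\frac32$. The four cases treated in [3] then give:

| Invariant matrices | $h$ | Eigenvalues of $m^2/m_{3/2}^2$ | Mean of $\mathrm{Tr}\,m^4/m_{3/2}^4$ |
|---|---|---|---|
| All | 9 | $(-2,\ 1,\ 1)$ | $6$ |
| Blocks of size 2 and 1 | 5 | $(1,\ x_3-2,\ 1-x_3)$ | $3$ |
| Diagonal | 3 | $(1-x_1,\ 1-x_2,\ 1-x_3)$ | $3/2$ |
| Multiples of the identity | 1 | $(0,\ 0,\ 0)$ | $0$ |

The spectra agree with those obtained in [3] from the inherited Kähler potentials. In each case the last column equals $\frac34(h-1)$, as required by (3.2).
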